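\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\title[An addition theorem for long linear forms]{An addition theorem for long linear forms and weighted zero-sum free sets in $\mathbb{Z}/p\mathbb{Z}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{defi}{Definition}
\newtheorem{theo}{Theorem}
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_p}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{abstract}
Let $a_1,\dots,a_k$ be non-zero residues modulo a prime $p$, pairwise distinct up to sign. We prove that, once $k$ exceeds an absolute constant, every non-empty set $X\subset\Z/p\Z$ satisfies
\[|a_1\cdot X+\dots+a_k\cdot X|\ge\min\left\{p,\ 1+(|X|-1)\frac{k(k+1)}{2}\right\}.\]
The bound is attained, and nothing is assumed on the density of $X$. The case $|X|=2$ is Balandraud's theorem on subsums. We also describe the sets that come within a constant factor of the bound, and we extend the bound to all long linear forms, with repeated coefficients allowed. As an application, we obtain the exact analogue of Selfridge's conjecture for an arbitrary set of at most $cp$ weights, where $c>0$ is absolute.
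\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $p$ is an odd prime and $\F=\Z/p\Z$. For subsets $X,Y$ of $\F$ or $\Z$, we write $X+Y$ for their sumset, $tX$ for the sum of $t$ copies of $X$, and $a\cdot X=\{ax\mid x\in X\}$. The basic lower bound for a sumset modulo $p$ is the following.

\begin{theo*}[Cauchy--Davenport, see \cite{TV}]
Non-empty sets $Y_1,\dots,Y_t\subset\F$ satisfy
$|Y_1+\dots+Y_t|\ge\min\{p,\,1+\sum_i(|Y_i|-1)\}$.
\end{theo*}

Much more can be expected when the summands are different dilates of one set.

\begin{defi}
For $X\subset\F$ and a set or sequence $A=(a_1,\dots,a_k)$ in $\F$, put
\[\Sigma_X(A)=a_1\cdot X+\dots+a_k\cdot X.\]
A \emph{representation} of $z$ is a tuple $(x_i)\in X^k$ with $\sum a_ix_i=z$. If $0\in X$, then $\Sigma_X^*(A)$ is the set of elements having a representation other than $(0,\dots,0)$. The index $X$ is omitted when $X=\{0,1\}$. A set $A$ is \emph{asymmetric} if $A\cap(-A)=\emptyset$.
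\end{defi}

Thus $\Sigma(A)$ is the set of subsums of $A$. Its study goes back to Erd\H{o}s and Heilbronn \cite{EH} and to Olson \cite{Ol}. Its least possible size was found with the polynomial method.

\begin{theo}[Balandraud \cite{Ba}]\label{Bal}
If $A\subset\F$ is asymmetric, $|A|=k$ and $N=k(k+1)/2$, then
$|\Sigma(A)|\ge\min\{p,1+N\}$ and $|\Sigma^*(A)|\ge\min\{p,N\}$.
\end{theo}

This settled Selfridge's conjecture on the largest zero-sum free subset of $\F$. The corresponding questions for groups of large composite order have recently been answered by Liu \cite{Liu} and by Han, Liu and Zhong \cite{HLZ}. Here we keep the prime modulus and let $X$ be arbitrary.

Over the integers the answer is known. For distinct positive coefficients, Nathanson \cite{Na} proved that $|\Sigma_X(A)|\ge 1+(|X|-1)N$. For fixed coprime coefficients, Bukh \cite{Bu} obtained the lower bound $(\sum|a_i|-o(1))|X|$.

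Modulo $p$, sums of dilates were studied by Plagne \cite{Pl}, and Fiz Pontiveros \cite{FP} transferred Bukh's bound to sets of sufficiently small density. He also showed that the integers are a poor guide for dense sets: there are sets $X$ of density close to $1/2$ with $X+\lambda\cdot X\neq\F$. Small sets can misbehave as well. If $X=A$ is the group of cube roots of unity and $p\ge13$, then $|\Sigma_X(A)|=|3X|\le10$, while Nathanson's bound would be $13$.

Our main result is that no such exception survives when the number of coefficients is large.

\begin{theo*}
There is an absolute constant $k_0$ with the following property. Let $A\subset\F$ be asymmetric with $|A|=k\ge k_0$, and let $X\subset\F$ have at least two elements. Then
\begin{align*}
|\Sigma_X(A)|&\ge\min\left\{p,\ 1+(|X|-1)\frac{k(k+1)}2\right\},\\
|\Sigma^*_X(A)|&\ge\min\left\{p,\ (|X|-1)\frac{k(k+1)}2\right\}\qquad\text{if }0\in X.
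\end{align*}
\end{theo*}

Both bounds are attained by $A=[1,k]$ and $X=[0,|X|-1]$. If $X$ is not an arithmetic progression, the factor $|X|-1$ improves to $|X|-o(1)$ as $k\to\infty$. The examples above show that some threshold $k_0$ is necessary. Ours comes from Freiman's theorem and we have not computed it. Theorem~\ref{Bal} is not reproved: we use it when $X$ is an arithmetic progression, and the work of this article concerns all other sets $X$.

The first section gathers facts on intervals in sumsets and on multidimensional progressions.

The second section proves the addition theorem. We show that if $\Sigma_X(A)$ is small, then $X$ is dense in a progression and most of $A$ is a dilate of a set of small integers. The argument starts from the translation function of Erd\H{o}s--Heilbronn and Olson, and applies Freiman's theorem to an iterated sumset, in the manner of Szemer\'edi and Vu \cite{SV} and of Nguyen and Vu \cite{NV}. The multiplicative relation between the summands then excludes progressions of higher rank. The exact bound follows because each hole of $X$ adds almost $N$ values.

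The third section has three applications: linear forms with repeated coefficients, sets containing no solution of a long linear equation, and a weighted form of Selfridge's conjecture.

\section{Some intervals and progressions}

Intervals are intervals of integers, or their images in $\F$. The \emph{length} of $[x,y]$ is $y-x$. For $x\in\F$, we write $\|x\|$ for the least absolute value of an integer representing $x$. If $0\in Y\subset\F$ and $jY\ne\F$, then the Cauchy--Davenport theorem, applied to $\lfloor j/l\rfloor$ copies of $lY$, gives
\begin{equation}\label{scale}
|lY|\le1+\frac{2l}{j}\,|jY|\qquad(1\le l\le j).
\end{equation}

\begin{defi}
A set $X\subset\Z$ is \emph{normalized of length $L$} if $\min X=0$, $\max X=L\ge1$ and $\gcd X=1$. Its \emph{holes} are the elements of $[0,L]\setminus X$.
\end{defi}

The next lemma is standard. Sharper forms are due to Lev \cite{Lev}.

\begin{lem}\label{int}
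Let $X$ be normalized of length $L$, with $m+1$ elements and $h=L-m$ holes.
\begin{enumerate}
\item[(i)] If $s=\lceil2L/m\rceil$ and $t\ge2s$, then $tX\supset[sL,(t-s)L]$.
\item[(ii)] If $h\le L/4$, then $X-X\supset[0,L-2h]$, and $tX\supset[2h,tL-2h]$ for $t\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The image $\bar X$ of $X$ in $\Z/L\Z$ has $m$ elements, contains $0$ and generates the group. Suppose that the stabilizer $H$ of $s\bar X$ is a proper subgroup. Then $|\bar X+H|\ge2|H|$, and Kneser's theorem \cite{TV} gives
\[|s\bar X|\ge s|\bar X+H|-(s-1)|H|>sm/2\ge L,\]
which is absurd. So every $n\in[sL,(t-s)L]$ is congruent modulo $L$ to some $y\in sX$, and $n-y\in(t-s)\{0,L\}$.

(ii) An element of $[0,L-2h]$ is the difference of at least $2h+1$ ordered pairs from $[0,L]$, and a hole occurs in at most two of them. The same count for sums gives $2X\supset[2h,2L-2h]$. This interval has length at least $L$, so each further summand $\{0,L\}$ extends it by $L$.
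\end{proof}

\begin{cor}\label{diff}
For every $\gamma>0$ there is an integer $t$ with the following property. If $Z\subset\Z$ lies in an interval of length $\ell\ge1$ and $|Z|-1\ge\gamma\ell$, then $v=\gcd(Z-Z)$ is at most $1/\gamma$, and $t(Z-Z)\supset v\cdot[-\ell,\ell]$.
\end{cor}

\begin{proof}
Write $Z=z+v\cdot X$ with $X$ normalized. In the notation of Lemma~\ref{int}, we have $\gamma\ell\le m\le L\le\ell/v$. For $t=2\lceil2/\gamma\rceil+\lceil1/\gamma\rceil$, the set $tX$ contains an interval of length at least $L/\gamma\ge\ell$.
\end{proof}

For subsums we need only a weak form of a theorem of S\'ark\"ozy.

\begin{theo}[S\'ark\"ozy \cite{Sa}]\label{Sar}
Let $\gamma>0$, and let $M$ be large in terms of $\gamma$. If $R\subset[1,M]$ and $|R|\ge\gamma M$, then the subsums of $R$ contain an arithmetic progression with $2M$ terms, whose positive difference is bounded in terms of $\gamma$.
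\end{theo}

\begin{defi}
A \emph{box of rank $d$} in $\F$ is a set $Q=\varphi\big(\prod_{i=1}^d[-N_i,N_i]\big)$, where $\varphi:\Z^d\to\F$ is a homomorphism and the \emph{sides} $N_i$ are positive integers. It is \emph{$t$-proper} if $\varphi$ is injective on $\prod_i[-tN_i,tN_i]$.
\end{defi}

\begin{lem}\label{div}
Let $Q$ be a $2t$-proper box. If $x,2x,\dots,\ell x\in tQ$, then $x=\varphi(n)$ with $|n_i|\le tN_i/\ell$ for all $i$. In particular, if $4R<p$ and $\|jx\|\le R$ for $1\le j\le\ell$, then $\|x\|\le R/\ell$.
\end{lem}

\begin{proof}
Let $n^{(j)}\in\prod_i[-tN_i,tN_i]$ represent $jx$. Properness gives $n^{(j+1)}=n^{(j)}+n^{(1)}$, so $n^{(\ell)}=\ell n^{(1)}$.
\end{proof}

We use Freiman's theorem in the following form. It combines the theorem of Green and Ruzsa with the passage to a proper coset progression given by Tao and Vu. The condition on $|Y|$ forces the subgroup in that coset progression to be trivial.

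\begin{theo}[Green--Ruzsa \cite{GR}, Tao--Vu \cite{TV2}]\label{Fre}
For every $K\ge1$ there is $C(K)$ with the following property. If $0\in Y=-Y\subset\F$, $|2Y|\le K|Y|$ and $|Y|<p/C(K)$, then $Y$ lies in a $2$-proper box of rank at most $C(K)$ and of cardinality at most $C(K)|Y|$.
\end{theo}

\begin{lem}\label{box}
Let $0\in Y=-Y\subset\F$ and $l\ge1$. Suppose that $|2lY|\le K|lY|$ and $|lY|<p/C(K)$. Then $Y$ lies in a $2l$-proper box of some rank $d\le C(K)$ and of cardinality $O_K(|lY|/l^d)$.
\end{lem}

\begin{proof}
Theorem~\ref{Fre} gives a box $Q\supset lY$ with sides $N_i$. By Lemma~\ref{div}, the coordinates of each element of $Y$ satisfy $|n_i|\le N_i/l$. Discard the directions with $N_i<l$, and give the $d$ others the sides $\lfloor N_i/l\rfloor$. The new box contains $Y$, is $2l$-proper, and has at most $\prod_{N_i\ge l}(3N_i/l)\le(3/2l)^d|Q|$ elements.
\end{proof}

\section{The addition theorem}

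From now on $|X|=m+1\ge2$. Replacing $X$ by an affine image, or $A$ by a non-zero dilate, changes $\Sigma_X(A)$ by an affine bijection that preserves the numbers of representations. We say that $X\subset\F$ has a \emph{model of length $L$} if it is an affine image of the reduction of a normalized set of length $L<p$.

In each proof of this section, asymptotic notation refers to $k\to\infty$. The implied constants depend on the fixed parameters of the statement, but never on $p$, $X$ or $A$. Note that $p>2k$.

Following \cite{EH,Ol}, put $\lambda_B(x)=|(B+x)\setminus B|$ for $B\subset\F$. This function is even and subadditive, and it does not change when $B$ is replaced by its complement.

\begin{lem}\label{ball}
Let $\beta=\min\{|B|,p-|B|\}\ge1$ and $P=\{x\mid\lambda_B(x)\le r\}$. If $jr\le\beta/2$, then $|jP|\le2\beta<p$.
\end{lem}

\begin{proof}
We may assume $|B|=\beta$. Every $x\in jP$ satisfies $|B\cap(B+x)|\ge\beta/2$, and $\sum_x|B\cap(B+x)|=\beta^2$.
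\end{proof}

We first obtain a rough description of $X$ and $A$, under an extra hypothesis that will be removed afterwards.

\begin{prop}\label{rough}
Let $K\ge1$ and $0<\varepsilon\le1/5$. There is a constant $C$ such that the following holds for large $k$. Let $A$ be asymmetric with $|A|=k$, and suppose that
\[T:=|\Sigma_X(A)|\le\min\{p-1,Kk^2m\}.\]
Suppose also that $|\Sigma_X(A_0)|\ge T/K$ for every $A_0\subset A$ with $|A_0|\ge\varepsilon k$. Then $X$ has a model of length at most $Cm$, and there are $\xi\ne0$ and $A'\subset A$ with
\[|A'|\ge(1-3\varepsilon)k,\qquad\|\xi a\|\le\frac{CT}{km}\quad(a\in A').\]
\end{prop}

\begin{proof}
Put $Y=X-X$. Note that $T>km$ by the Cauchy--Davenport theorem.

\emph{Step 1: a slowly growing set containing most of the $a\cdot Y$.}
Let $e=\lceil\varepsilon k\rceil$. Start from the sum of any $e$ of the sets $a\cdot X$. Then, $e$ times in succession, add the unused set $a\cdot X$ that increases the cardinality most. One of these increases is at most $r=T/e$. Let $B$ be the sumset just before that step, and let $A'$ be the set of coefficients unused at that moment. Then $|A'|\ge k-2e\ge\max\{k/2,(1-3\varepsilon)k\}$.

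For $a\in A'$ and $x,x'\in X$, we have $\lambda_B(ax-ax')\le|B+a\cdot X|-|B|\le r$. Hence
\[a\cdot Y\subset P:=\{z\mid\lambda_B(z)\le r\}\qquad(a\in A').\]
By hypothesis $|B|\ge T/K$. Since $B+\Sigma_X(A')\ne\F$, we also have $p-|B|\ge|\Sigma_X(A')|\ge T/K$. Lemma~\ref{ball}, with $j=\lfloor e/2K\rfloor$, gives $|jP|\le\min\{2T,p-1\}$.

\emph{Step 2: a box containing $P$.}
Let $J$ be the largest power of $2$ not exceeding $j/(4C(8))$. Then $J\gg k$, and $|JP|<p/C(8)$ by \eqref{scale}. Let $l$ be the largest power of $2$ such that $l\le J/2$ and $|2lP|\le8|lP|$. It exists, since otherwise $|JP|\ge J^3m>2T$. By maximality,
\[m\le|lP|\le|2lP|\le(2l/J)^3|JP|=O(l^3m/k).\]
Thus $l\to\infty$ and $|lP|=O(l^2m)$. Moreover $|lP|=O(lT/k)$ by \eqref{scale}. By Lemma~\ref{box}, $P$ lies in a $2l$-proper box $Q$ of bounded rank $d\ge1$, with $|Q|=O(|lP|/l^d)$.

\emph{Step 3: the rank is one.}
Suppose that $d\ge2$, so that $|Q|=O(m)$. Let $N_1$ be the largest side of $Q$, and let $q_1\neq0$ be the corresponding generator. As $|Q|\ge|A'|$, we have $N_1\to\infty$.

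Fix $a_0\in A'$. A translate of $a_0\cdot X$ is a subset of $Q$ of density bounded below. It therefore has $\gg N_1$ points on one of the translates of $q_1\cdot[-N_1,N_1]$ that partition $Q$. Corollary~\ref{diff} gives bounded positive integers $t$ and $v$ with
\[a_0\cdot(tY)\supset vq_1\cdot[-N_1,N_1].\]
Multiply this inclusion by $a/a_0$, where $a\in A'$. We find that the first $N_1$ multiples of $z_a=avq_1/a_0$ lie in $tP\subset tQ$. Since $l\ge t$, Lemma~\ref{div} bounds the coordinates of $z_a$ by $tN_i/N_1\le t$. The $z_a$ are distinct, so $|A'|\le(2t+1)^d$, which is false for large $k$.

Hence $d=1$. There are thus $q\ne0$ and an integer $R=O(T/k)$ with
\begin{equation}\label{bilinear}
\|ay/q\|\le R\qquad(a\in A',\ y\in Y).
\end{equation}
In particular $R=O(km)$ and $R=O(p/k)$.

\emph{Step 4: separating $X$ from $A'$.}
Let $l'=\lfloor p/16R\rfloor$, which tends to infinity, and let $D=2l'Y$. We have $\|ay/q\|\le p/8$ for $a\in A'$ and $y\in D$. The Cauchy--Schwarz inequality and Parseval's identity give
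\[\frac{|A'||D|}{\sqrt2}\le\Big|\sum_{a\in A'}\sum_{y\in D}\exp\Big(\frac{2\pi i\,aq^{-1}y}{p}\Big)\Big|\le\sqrt{p\,|A'||D|}.\]
So $|D|\le4p/k=O(l'R/k)=O(l'm)$. On the other hand $|l'Y|\ge l'm$ by the Cauchy--Davenport theorem, and $|l'Y|=o(p)$. Lemma~\ref{box} puts $Y$ in a proper box of some rank $d'$ and of cardinality $O(m\,l'^{\,1-d'})$. Since $|Y|>m$, we get $d'=1$. Consequently $X=x_0+w\cdot X_0$, with $w\neq0$ and $X_0$ normalized of length $L=O(m)$, $L<p$.

By Corollary~\ref{diff}, $t'Y\supset w\cdot[-L,L]$ for a bounded $t'$. Put $\xi=w/q$. By \eqref{bilinear}, the first $L$ multiples of $\xi a$ have norm at most $t'R=o(p)$ for each $a\in A'$. Lemma~\ref{div} gives $\|\xi a\|\le t'R/L=O(T/km)$.
\end{proof}

\begin{cor}\label{quad}
There is an absolute constant $c_0>0$ such that $|\Sigma_X(A)|\ge\min\{p,c_0|A|^2m\}$ for every asymmetric set $A$.
\end{cor}

\begin{proof}
Let $A$ be a counterexample of least cardinality $k$, and let $T=|\Sigma_X(A)|$. Since $T>km$, we have $k>1/c_0$, so $k$ is large if $c_0$ is small. By minimality, every $A_0\subset A$ with $|A_0|\ge k/5$ satisfies $|\Sigma_X(A_0)|\ge T/25$.

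Apply Proposition~\ref{rough} with $K=25$ and $\varepsilon=1/5$. The numbers $\|\xi a\|$ are distinct positive integers, so $2k/5\le CT/(km)<Cc_0k$. This is impossible if $c_0<1/(3C)$.
\end{proof}

We can now prove a structure theorem whose final inequality has the optimal constant.

\begin{theo}\label{struct}
Let $K\ge1$ and $0<\varepsilon<1$, and let $k$ be large in terms of $K$ and $\varepsilon$. Let $A$ be asymmetric with $|A|=k$, and suppose that $|\Sigma_X(A)|\le\min\{p-1,Kk^2m\}$. Then $X$ has a model of some length $L$, and there are $\xi\ne0$ and $A'\subset A$ with $|A'|\ge(1-\varepsilon)k$, such that
\[L\sum_{a\in A'}\|\xi a\|\le|\Sigma_X(A)|.\]
\end{theo}

\begin{proof}
Let $\eta=\varepsilon/8$. By Corollary~\ref{quad}, Proposition~\ref{rough} applies with $\eta$ in place of $\varepsilon$ and a larger value of $K$. After an affine change of $X$ and a dilation of $A$, we may assume that $X$ is normalized of length $L\le Cm$, and that a set $A_1\subset A$ of at least $(1-3\eta)k$ elements consists of integers of absolute value at most $M=\lceil Ck\rceil$ and less than $p/2$. We now work in $\Z$.

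If some prime divides all but at most $\sqrt k$ elements of $A_1$, we discard the exceptions and divide by that prime, which amounts to another dilation. Each such operation at least halves the largest absolute value, so it can be done only $O(1)$ times. We may thus assume that $|A_1|\ge(1-4\eta)k$, and that every prime fails to divide more than $\sqrt k$ elements of $A_1$.

We build a long interval from three disjoint subsets $R_1,R_2,R_3$ of $A_1$.

Two elements of $X$ differ by at most $C$. By Theorem~\ref{Sar}, there is therefore a constant $g_0$ with the following property: for any $R_1\subset A_1$ consisting of $\lfloor\eta k\rfloor$ integers of one sign, $\Sigma_X(R_1)$ contains a progression with $2M$ terms and difference $g\in[1,g_0]$.

Choose $R_3$ first, as the union of $g_0!$ disjoint sets of at most $g_0$ elements, each containing a non-multiple of every prime up to $g_0$. For each such set $R$, the sumset $\Sigma_X(R)$ contains $0$ and generates $\Z/g_0!\Z$. Adding it to a non-empty proper subset of that group strictly enlarges the subset. Hence $\Sigma_X(R_3)$ meets every class modulo $g_0!$. Its diameter is $O(kL)$.

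Now choose disjoint sets $R_1,R_2\subset A_1\setminus R_3$, each consisting of $\lfloor\eta k\rfloor$ integers of one sign. By the pigeonhole principle, some integer $q$ is the sum of $t\gg k$ pairs of distinct elements of $R_2$. These pairs are disjoint, and $t\le|q|\le2M$. Since $a\cdot X+a'\cdot X\supset(a+a')\cdot X$, we have $\Sigma_X(R_2)\supset q\cdot(tX)$. By Lemma~\ref{int}(i), this set contains a progression with difference $g|q|$ and $\gg kL$ terms.

Adding $|q|$ consecutive terms of the progression in $\Sigma_X(R_1)$ gives a progression with difference $g$ and $\gg k^2L$ terms. Adding $\Sigma_X(R_3)$ then gives a set containing an interval of length $\gg k^2L$. This length exceeds $ML$.

Let $A'=A_1\setminus(R_1\cup R_2\cup R_3)$, so that $|A'|\ge(1-\varepsilon)k$. For each $a\in A'$, adding $\{0,aL\}\subset a\cdot X$ lengthens the interval by $|a|L$, because $|a|L\le ML$. So $\Sigma_X(A)$ contains the image of an interval of length at least $L\sum_{a\in A'}|a|$. As $\Sigma_X(A)\ne\F$, this interval injects into $\F$.
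\end{proof}

Theorem~\ref{struct} ignores $\varepsilon k$ coefficients, so it loses about $\varepsilon k^2L$ values. To get an exact result we must bound the loss in terms of the number of holes, however large $L$ is. With the next section in mind, we allow a few repeated coefficients.

\begin{defi}
Let $S$ be a sequence of non-zero elements of $\F$. Suppose that it meets $d$ classes $\{a,-a\}$, which contain $l_1\ge\dots\ge l_d$ of its terms. We put $\Phi(S)=\sum_{i=1}^d i\,l_i$.
\end{defi}

Equivalently, number the classes by distinct positive integers and add up the numbers received by the terms of $S$. The least possible total is $\Phi(S)$. This shows that $\Phi(S)\le\sum_{a\in S}\|a\|$, and that deleting a term lowers $\Phi$ by an amount between $1$ and $d$. An asymmetric set of $k$ elements has $\Phi=k(k+1)/2$.

\begin{prop}\label{holes}
Let $0<\delta<1$ and $e\ge0$, and let $k$ be large in terms of $\delta$ and $e$. Let $S$ consist of an asymmetric set $A$ of $k$ elements and at most $e$ further non-zero terms. If $X$ is not an arithmetic progression, then
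\[|\Sigma_X(S)|\ge\min\{p,(m+1-\delta)\Phi(S)\}.\]
If $0\in X$, the same bound holds for $\Sigma_X^*(S)$.
\end{prop}

\begin{proof}
Write $\Phi=\Phi(S)$, so that $k^2/2\le\Phi\le(1+o(1))k^2/2$. Put
\[\eta=1/\lceil400/\delta\rceil,\qquad\varepsilon=\eta\delta/20.\]
Fix $a_0\in A$. Both sets in the statement contain a translate of $\Sigma_X(A\setminus\{a_0\})$. We may therefore assume that this last set has fewer than $\min\{p,(m+1-\delta)\Phi\}$ elements. We will show that at least that many residues have two representations. This proves both assertions, and it is unaffected by affine changes of $X$.

\emph{Step 1: normalization.}
Apply Theorem~\ref{struct} to $A\setminus\{a_0\}$ with $K=2$. We may assume that $\xi=1$ and that $X$ is normalized of length $L$, with $h=L-m\ge1$ holes. Let $b_1<\dots<b_{k'}$ be the numbers $\|a\|$ for $a\in A'$, where $k'\ge(1-\varepsilon)(k-1)$. Then $\Phi\le(1+3\varepsilon)k'^2/2$, and
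\[Lk'^2/2\le L\sum_i b_i\le(m+1-\delta)\Phi.\]
So $m+h\le(1+3\varepsilon)(m+1-\delta)$, whence $\delta h\le h-1+\delta\le3\varepsilon L$. Also $\sum b_i\le\Phi$, since $L\ge m+1$. Thus
\begin{equation}\label{close}
h\le\frac{3\eta L}{20},\qquad\sum_i(b_i-i)\le2\varepsilon k^2.
\end{equation}

Call a term $a$ of $S$ \emph{large} if $\|a\|>3k$. By \eqref{close}, at most $\varepsilon k$ elements of $A'$ are large, so the number $f$ of large terms is at most $3\varepsilon k$. Let $S_0$ be the sequence of the other terms, viewed as integers of least absolute value. Since $S$ meets at most $2k$ classes,
\[\sigma:=\sum_{a\in S_0}|a|\ge\Phi(S_0)\ge\Phi-2kf.\]

Let $u=\lceil\eta k\rceil$. At least $2u$ of the $4u$ pairs $\{1,2\},\{3,4\},\dots,\{8u-1,8u\}$ are contained in $\{b_1,\dots,b_{k'}\}$. Otherwise $b_i-i>2u$ whenever $b_i>8u$, hence for at least $k/2$ indices, and this contradicts \eqref{close}. Choose $2u$ such pairs, and let $R\subset S_0$ be the corresponding set of $4u$ coefficients. Then $\sum_{a\in R}|a|\le32u^2$.

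\emph{Step 2: the terms of $S_0$ give an interval.}
Let $w=3h/\eta$. This is an integer with $4h+1\le w\le L/2$. Choose arbitrary centres $c_a\in[w,L-w]$ for $a\in R$.

For each chosen pair $a,a'$ there are signs $\tau,\tau'$ with $\tau a+\tau'a'=1$. Hence
\[a(c_a+\tau y)+a'(c_{a'}+\tau'y)=ac_a+a'c_{a'}+y.\]
Both $c_a+\tau y$ and $c_{a'}+\tau'y$ lie in $X$ for all but at most $2h$ values of $y\in[-w,w]$.

Take two pairs together. An element of $[-w,w]$ can be written as $y+y'$ with $y,y'\in[-w,w]$ in at least $w+1$ ways. At most $4h$ of them are excluded, so at least two remain. Grouping the $2u$ pairs two by two, we see that every element of $\sum_{a\in R}ac_a+[-uw,uw]$ has two representations in $\Sigma_X(R)$.

Now let the centres and the remaining variables vary. Every element of $W+[-uw,uw]$ has two representations in $\Sigma_X(S_0)$, where
\[W=\sum_{a\in R}a\cdot[w,L-w]+\sum_{a\in S_0\setminus R}a\cdot X.\]
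In each summand of $W$, consecutive elements differ by at most $3k(h+1)\le6kh\le2uw$. The same is therefore true in $W$, and $W+[-uw,uw]$ contains $I=[\min W,\max W]$. The length $\Lambda$ of $I$ satisfies
\begin{equation}\label{length}
\Lambda=L\sigma-2w\sum_{a\in R}|a|\ge L\sigma-200\eta k^2h\ge L(\Phi-2kf)-\delta h\Phi.
\end{equation}
In particular $\Lambda\ge k^2L/4\ge2kLf$. If $\Lambda\ge p-1$ we are done, so we may assume that $8kL<p$.

\emph{Step 3: the large terms.}
Let $a$ be large. Some $y\in[0,L-2h]$ has $\|ay\|\ge2kL$, since otherwise Lemma~\ref{div} would give $\|a\|\le2kL/(L-2h)\le3k$. By Lemma~\ref{int}(ii), $y\in X-X$. So $[0,2kL]+a\cdot X$ has at least $4kL+1$ elements in $\F$.

The interval $I$ is a translate of the sum of $[0,\Lambda-2kLf]$ and $f$ copies of $[0,2kL]$. Attach one copy to each large term. By the Cauchy--Davenport theorem, the sum of $I$ and of the sets $a\cdot X$ with $a$ large has at least $\min\{p,1+\Lambda+2kLf\}$ elements. Each of them has two representations. Finally, \eqref{length} gives
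\[\Lambda+2kLf\ge(L-\delta h)\Phi=\big(m+(1-\delta)h\big)\Phi\ge(m+1-\delta)\Phi.\qedhere\]
\end{proof}

The factor $m+1$ cannot be increased, as $X=[0,m+1]\setminus\{1\}$ and $A=[1,k]$ show. We now come to the main theorem.

\begin{theo}\label{main}
There is an absolute constant $k_0$ with the following property. Let $A\subset\F$ be asymmetric with $|A|=k\ge k_0$, let $N=k(k+1)/2$, and let $X\subset\F$ have $m+1\ge2$ elements. Then
\begin{align}
|\Sigma_X(A)|&\ge\min\{p,1+mN\},\label{m1}\\
|\Sigma^*_X(A)|&\ge\min\{p,mN\}\qquad\text{if }0\in X.\label{m2}
\end{align}
\end{theo}

\begin{proof}
Take $k_0\ge6$ large enough for Proposition~\ref{holes} with $\delta=1/2$ and $e=0$. That proposition settles the case where $X$ is not an arithmetic progression.

If $X$ is an arithmetic progression, then $\Sigma_X(A)$ is an affine image of $m\Sigma(A)$. So \eqref{m1} follows from Theorem~\ref{Bal} and the Cauchy--Davenport theorem.

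For \eqref{m2}, we may assume after a dilation that $X$ is an interval containing $0$. If $0$ is an endpoint, we may take $X=[0,m]$. Then $\Sigma_X^*(A)\supset\Sigma^*(A)+(m-1)\Sigma(A)$, and the same two theorems apply.

Otherwise $\{-1,0,1\}\subset X$. As $\Sigma_X(A)=\Sigma_X^*(A)\cup\{0\}$, inequality \eqref{m2} follows from \eqref{m1} unless $mN\ge p$ and $0\notin\Sigma_X^*(A)$. In that case all subsums of $A$ are distinct, so $|\Sigma(A\setminus\{a\})|=2^{k-1}>N$ for $a\in A$. The Cauchy--Davenport theorem gives $\Sigma_X(A\setminus\{a\})=\F$. This set contains $-a$, so $0\in\Sigma_X^*(A)$, a contradiction.
\end{proof}

\begin{cor}
In Theorem~\ref{main}, suppose that $m\ge2$ and $|\Sigma_X(A)|=1+mN\le p-2$. Then $X$ is an arithmetic progression, and $\{\|\xi a\|\mid a\in A\}=[1,k]$ for some $\xi\ne0$.
\end{cor}

\begin{proof}
By Proposition~\ref{holes}, $X$ is an arithmetic progression. So $Z=\Sigma(A)$ satisfies $|mZ|=1+mN$. Theorem~\ref{Bal} and the Cauchy--Davenport theorem force $|Z|=N+1$ and $|2Z|=2|Z|-1\le p-2$. By Vosper's theorem \cite{TV}, $Z$ is an arithmetic progression.

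After a dilation, $Z$ is an interval of length $N$ containing $0$. Since $2N<p$, any relation $z+z'=z''$ between its elements holds in $\Z$. By induction on the number of terms, all integer subsums of $A$ lie in this interval. Hence $\sum_{a\in A}|a|\le N$, and the $|a|$ are distinct positive integers.
\end{proof}

\section{Applications}

\subsection{Linear forms with repeated coefficients}

Let $S$ be a sequence of non-zero residues. Split it into \emph{layers} $A_1,A_2,\dots$, where $A_j$ takes one term from each class $\{a,-a\}$ that contains at least $j$ terms. The layers are asymmetric sets, and for any union of layers $\Phi$ is the sum of their values $\Phi(A_j)$. As in \cite{Ba}, Theorem~\ref{Bal} and the Cauchy--Davenport theorem give
\begin{equation}\label{seqAP}
|\Sigma_{[0,\ell]}(S)|\ge\min\{p,1+\ell\,\Phi(S)\}\qquad(\ell\ge1).
\end{equation}
For a general set $X$, the small layers need not satisfy \eqref{m1}. The bound for the whole form holds nevertheless.

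\begin{theo}\label{seq}
There is an absolute constant $n_0$ such that, for every sequence $S$ of at least $n_0$ non-zero elements of $\F$ and every non-empty $X\subset\F$,
\begin{equation}\label{seqbound}
|\Sigma_X(S)|\ge\min\{p,\,1+(|X|-1)\Phi(S)\}.
\end{equation}
\end{theo}

Equality holds when $X$ is an interval and $S$ consists of $l_i$ copies of $i$ for each $i$, with $l_1\ge l_2\ge\cdots$. We first treat sequences that meet few classes.

\begin{lem}\label{few}
For every $d$ there is $n_1(d)$ such that \eqref{seqbound} holds whenever $S$ meets at most $d$ classes and has at least $n_1(d)$ terms.
\end{lem}

\begin{proof}
Suppose that there are counterexamples with $d$ fixed and with $n\to\infty$ terms. By \eqref{seqAP}, $X$ is not an arithmetic progression. Write $\Phi=\Phi(S)$, so that $n\le\Phi\le dn$. After a dilation, the value $1$ occurs $t\ge n/2d$ times in $S$. Then $tX\ne\F$, so $tm<p$, and $|tX|\le m\Phi=O(tm)$.

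Let $l=\lfloor\sqrt t\rfloor$. We have $|lX|>lm$, and $|2lX|=O(lm)$ by \eqref{scale}. The Pl\"unnecke--Ruzsa inequality \cite{TV} gives $|2l(X-X)|=O(lm)=o(p)$. As in Step~4 of Proposition~\ref{rough}, Lemma~\ref{box} shows that $X$ has a model of length $L=O(m)$. We take $X$ normalized, with $h\ge1$ holes. After passing to a subsequence, one of the following two cases holds.

\emph{Case 1: $h/L$ is bounded below.}
Let $s=\lceil2L/m\rceil=O(1)$. Form $S'$ by deleting $2s$ copies of each value in $S$, or all copies if there are fewer. By Lemma~\ref{int}(i), $\Sigma_X(S)$ contains a translate of $\Sigma_{[0,L]}(S')$. Since
\[L\Phi(S')\ge m\Phi+h\Phi-O(L)\ge m\Phi,\]
inequality \eqref{seqAP} gives a contradiction.

\emph{Case 2: $h=o(L)$.}
Then $m\to\infty$. By Lemma~\ref{int}(ii), if $t'\ge4$, then $t'X$ contains an interval of length $t'm+(t'-4)h$. So $X$ may be replaced by $[0,m]$ for every value of multiplicity at least $4$. In addition, the value $1$ leaves a spare interval of length $(t-4)h$.

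At most $6d$ terms remain. Call such a term $a$ \emph{far} if $|a\cdot X+[0,m]|>2dm$, and \emph{near} otherwise.

Let $a$ be near. A maximal disjoint family of intervals $ax+[0,m]$, with $x\in X$, has at most $2d$ members. So there is $Z\subset X$ with $|Z|\ge(m+1)/2d$ and $\|a(z-z')\|\le2m$ for all $z,z'\in Z$. By Corollary~\ref{diff} and Lemma~\ref{div}, there is a bounded integer $v\ge1$ for which $\|av\|$ is bounded.

For $y\in[v(h+1),L+v(h+1)]$, at least $h+1$ of the integers $y-vi$ with $0\le i\le2h+2$ lie in $[0,L]$, because $L\ge v(h+1)$. One of them lies in $X$. Thus $X+v\cdot[0,2h+2]$ contains an interval of length $L\ge m$. Multiplying by $a$, we find that
\[a\cdot X+\big[0,(2h+2)\|av\|\big]\]
contains a translate of $a\cdot[0,m]$. Each near term uses a length $O(h)$, so the spare interval suffices for all of them.

Let $f$ be the number of far terms. Form $S'$ by deleting them, together with $f$ copies of $1$. We have shown that $\Sigma_X(S)$ contains a translate of
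\[\Sigma_{[0,m]}(S')+\sum_{a\text{ far}}\big(a\cdot X+[0,m]\big).\]
Since $\Phi(S')\ge\Phi-2df$, inequality \eqref{seqAP} and the Cauchy--Davenport theorem give \eqref{seqbound}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{seq}]
By \eqref{seqAP}, we may assume that $X$ is not an arithmetic progression. Let $e=n_1(k_0)$. Let $k_1\ge k_0$ be large enough for Proposition~\ref{holes} with this $e$ and $\delta=1/2$, and put $n_0=n_1(k_1)$. If $|A_1|\le k_1$, then Lemma~\ref{few} applies to $S$.

Otherwise, let $E$ be the union of the layers with fewer than $k_0$ elements. If $E$ has at least $e$ terms, it satisfies \eqref{seqbound} by Lemma~\ref{few}. If not, the union of $A_1$ and $E$ satisfies \eqref{seqbound} by Proposition~\ref{holes}. In both cases every remaining layer satisfies \eqref{seqbound} by Theorem~\ref{main}. The Cauchy--Davenport theorem combines these bounds.
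\end{proof}

\subsection{Sets without solutions to a long equation}

One may ask how large a set must be in order to contain a solution of $a_1x_1+\dots+a_kx_k=b$ for every $b$. For long equations with distinct coefficients, we obtain the exact worst case.

\begin{prop}
Let $k\ge k_0$ and $p>2k$. The largest cardinality of a set $X\subset\F$ such that $\Sigma_X(A)\ne\F$ for some asymmetric set $A$ of $k$ elements is
\[1+\left\lfloor\frac{2(p-2)}{k(k+1)}\right\rfloor.\]
\end{prop}

\begin{proof}
If $\Sigma_X(A)\ne\F$, then \eqref{m1} gives $1+(|X|-1)N\le p-1$. Conversely, take $A=[1,k]$ and $X=[0,\lfloor(p-2)/N\rfloor]$. Then $\Sigma_X(A)\subset[0,p-2]$.
\end{proof}

\subsection{A weighted form of Selfridge's conjecture}

Let $W\subset\F\setminus\{0\}$ be non-empty. As is usual in weighted zero-sum theory (see \cite{ACFKP}), call a set $A$ \emph{$W$-zero-sum free} if $\sum_{a\in I}w_aa\ne0$ for every non-empty $I\subset A$ and all weights $w_a\in W$. Selfridge's conjecture, proved in \cite{Ba}, concerns $W=\{1\}$. The next theorem shows that, among all sets of weights of a given size, an interval allows the largest zero-sum free sets.

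\begin{theo}
There is an absolute constant $c>0$ with the following property. Let $1\le m\le cp$. The largest cardinality of a $W$-zero-sum free subset of $\F$, over all sets $W$ of $m$ non-zero weights, is the greatest integer $k$ such that
\[m\,\frac{k(k+1)}2<p.\]
\end{theo}

\begin{proof}
For $W=[1,m]$ and $A=[1,k]$, every non-empty weighted subsum lies in $[1,p-1]$. So the value $k$ is attained.

Take $c=2/(k_0(k_0+1))$. Since $m(k+1)(k+2)/2\ge p$, we have $k+1\ge k_0$. Suppose that $A$ is $W$-zero-sum free with $|A|=k+1$ and $|W|=m$. It contains neither $0$ nor two opposite elements, so it is asymmetric. With $X=W\cup\{0\}$, inequality \eqref{m2} gives $\Sigma_X^*(A)=\F$. In particular $0$ is a non-empty weighted subsum of $A$, a contradiction.
\end{proof}

\end{document}
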